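\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\io}{\iota}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Morse Theory of Distance Functions\\ for Generic Hypersurfaces, Metrics and Families}
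\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The barcode of a distance function has a geometric interpretation when the critical points of the function are finite in number and non-degenerate. Song, Yim and Monod showed that this is the case for generic surfaces in $\R^3$, and Arnal, Cohen-Steiner and Divol extended the result to submanifolds of $\R^n$. We go further in two directions. First, we allow an arbitrary complete Riemannian manifold as the ambient space. The distance to a generic closed hypersurface is then a topological Morse function, with no assumption on curvature, conjugate points or separation. The same statement is false in every codimension greater than one. It becomes true in every codimension, the distance to a point included, after a generic conformal change of the metric. Second, we consider families of shapes with any finite number of parameters, in which degenerate critical points cannot be avoided. For boundaries of domains, and for all submanifolds of Euclidean or Hadamard spaces, almost every perturbation of such a family has a uniformly bounded number of critical points and of bars. The probability that the number of critical points exceeds $S$ decays faster than every power of $S$.
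\end{abstract}

\tableofcontents

\section{Introduction}

A shape can be encoded by its distance function, and the sublevel sets of this function are the input to \v{C}ech persistence and to signed distance persistent homology (SDPH). To read geometry from the resulting barcode, one traces each endpoint back to a critical point with a well-defined index. For smooth functions this is the role of Morse theory. Distance functions are not differentiable at their critical points, and they form a rigid class, so the density of smooth Morse functions says nothing about them.

\citet{SYM} proved that for a residual set of $C^s$ embeddings of a closed orientable surface in $\R^3$, $s\ge3$, the signed distance is a topological Morse function with finitely many critical points. The strongest extension known to us is that of \citet{ACD}. They treat compact submanifolds of $\R^n$ of any dimension, and show that non-degeneracy is $C^2$-open and $C^s$-dense for $s\geq 2$. An analogue for real algebraic hypersurfaces is due to \citet{GLRS}.

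These theorems concern a single shape in a flat space. In a Riemannian manifold, where the critical point theory of distance functions originated \citep{GS}, several shortest paths may join the same two points, and moving the shape does not move these paths independently. In a family of shapes, such as a surface evolving in time, critical points are created and destroyed. Some members of the family are then degenerate, and the theorems above do not even show that their barcodes are finite.

\textbf{Contributions.}
Let $N$ be a complete Riemannian manifold of dimension $n\ge2$. We call a compact submanifold \emph{Morse} if all critical points of its distance function are non-degenerate in the sense used by the authors above (Definition~\ref{def:nd}).

Our main result is that \emph{generic closed hypersurfaces of $N$ are Morse} (Theorem~\ref{thm:main}). The metric is fixed and arbitrary, and the hypersurface may be non-separating or one-sided. If $N$ is compact, the Morse embeddings are $C^2$-open and $C^s$-dense for $2\le s\le\infty$, and each has finitely many critical points. In Hadamard manifolds the same holds in every codimension.

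Codimension one is exactly the range in which such a theorem holds for all metrics. For every dimension $k\ge0$ and codimension $c\ge2$, we give a $C^2$-open set of submanifolds of a closed manifold whose distance functions have uncountably many maxima (Theorem~\ref{thm:counter}). On the other hand, \emph{every} smooth compact submanifold is Morse for a generic metric in any given conformal class (Theorem~\ref{thm:metric}). For the distance to a point, \citet{GR} proved genericity among metrics of non-positive curvature. No curvature assumption is needed here.

Our second result concerns families with $\ell$ parameters, for any $\ell\geq 0$, of boundaries of domains in $N$ or of arbitrary submanifolds of a Hadamard manifold. We perturb the family by a small polynomial map $a$, whose degree depends only on $n$ and $\ell$. We prove in Theorem~\ref{thm:families} that, for every $\mu>0$,
\[
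\operatorname{vol}\{a:\ \text{some member of the family has more than $S$ critical points}\}=O(S^{-\mu}).
\]
Here only critical values below a fixed level are counted, which is no restriction if $N$ is compact or Hadamard. We also prove that in a residual set of families every member has finitely many critical points. Thus having infinitely many critical points is a phenomenon of \emph{infinite codimension}. To our knowledge this is new already for surfaces in $\R^3$. It yields a uniform bound on the size of the barcodes in the family (Corollary~\ref{cor:bars}).

\textbf{Outline.}
Section~\ref{sec:background} fixes definitions and recalls the known results that we use. Section~\ref{sec:generic} treats a single shape, and Section~\ref{sec:families} treats families. The consequences for persistent homology are drawn in Section~\ref{sec:PH}. Two lemmas based on semi-algebraic geometry are proved in the Appendix.

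\section{Background and Basic Notions}\label{sec:background}

\citet{GS} defined critical points of Riemannian distance functions. A notion of index came later, with the theory of Min-type functions \citep{GR}. \citet{IS} developed this theory geometrically for cut loci without conjugate points, and \citet{HW} studied the effect of critical points that are assumed only to be isolated. The generic structure of the cut locus itself was investigated by \citet{Buchner}, \citet{Yomdin81} and \citet{Mather}. We will not need any description of the cut locus.

\subsection{Critical Points of Distance Functions}

Throughout, $(N,g)$ is a connected complete Riemannian manifold of dimension $n\ge2$, and $M$ is a non-empty compact manifold of dimension $k<n$. Both are smooth, meaning $C^\infty$, and have no boundary. We call $N$ \emph{Hadamard} if it is simply connected with non-positive sectional curvature. For $2\le s\le\infty$, let $\Emb^s(M,N)$ be the space of $C^s$ embeddings. Given an embedding $\io$, we write $\Sigma=\io(M)$ and $f=\dist(\cdot,\Sigma)$.

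We say that $\Sigma$ \emph{bounds} if it is the boundary of a compact $n$-dimensional submanifold $\overline\Omega\subset N$. The \emph{signed distance} $d$ is then $-f$ on $\Omega$ and $f$ elsewhere.

A \emph{segment} to a point $q\notin\Sigma$ is a unit-speed geodesic of length $f(q)$ from $\Sigma$ to $q$. It leaves $\Sigma$ orthogonally, from a point called its \emph{foot}. Let $\Gamma(q)\subset T_qN$ be the set of final velocities of the segments to $q$. The point $q$ is \emph{critical} if $0$ lies in the convex hull of $\Gamma(q)$. We write $\Crit(\io)$ for the set of critical points, and $\Crit_R(\io)$ for the set of those with $f\le R$. Points of $\Sigma$ are not counted as critical.

\begin{lem}\label{lem:bounded}
If $N$ is compact or Hadamard, there is $R$ such that $\Crit=\Crit_R$ for all embeddings that are $C^0$-close to $\io$.
\end{lem}
\begin{proof}
This is clear if $N$ is compact. Otherwise, let $q$ lie outside a closed ball with centre $o$ that contains $\Sigma$. The function $\dist(o,\cdot)$ is convex along each segment to $q$, and is larger at $q$ than at the foot. Its gradient at $q$ therefore has positive inner product with every element of $\Gamma(q)$, so $q$ is not critical.
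\end{proof}

\subsection{Non-Degenerate Critical Points and Normal Forms}

For a unit normal vector $\nu$ of $\Sigma$, put $E(\nu,r)=\exp(r\nu)$. The maps $E$ and $\partial_rE$ are $C^1$. A segment, given by $(\nu,r)$, is \emph{non-focal} if $dE$ is invertible at $(\nu,r)$. Its \emph{branch} is then the function $\alpha=r\circ E^{-1}$, defined near the endpoint. The Gauss lemma gives $\nabla\alpha=\partial_rE\circ E^{-1}$, so $\alpha$ is $C^2$.

\begin{defi}\label{def:nd}
A critical point $q$ is \emph{non-degenerate} if the following hold.
\begin{enumerate}[label=(D\arabic*)]
\item $\Gamma(q)=\{v_1,\dots,v_m\}$ is finite, and the $m$ segments are non-focal, with branches $\alpha_1,\dots,\alpha_m$.
\item The $v_i$ are affinely independent, and $\sum\lambda_iv_i=0$ with $\lambda_i>0$ and $\sum\lambda_i=1$.
\item The form $H=\sum\lambda_i\Hess_q\alpha_i$ is non-degenerate on $T=\bigcap_i v_i^\perp$.
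\end{enumerate}
The \emph{index} of $q$ is $m-1$ plus the index of $H|_T$. The embedding is \emph{Morse up to $R$} if every point of $\Crit_R$ is non-degenerate, and \emph{Morse} if this holds for all $R$.
\end{defi}

Under (D1) we have $f=\min_i\alpha_i$ near $q$; see the proof of Proposition~\ref{prop:open}. The form $H|_T$ is the Hessian of the restriction of $f$ to $\{\alpha_1=\dots=\alpha_m\}$. In Euclidean space, non-focality is the strict ball condition, so Definition~\ref{def:nd} agrees with the conditions of \citet{SYM}.

A continuous function is a \emph{topological Morse function} \citep{Morse} if near each point, in suitable $C^0$ coordinates, it is a constant plus either $x_n$ or $-\sum_{i\le j}x_i^2+\sum_{i>j}x_i^2$. In the second case the point has index $j$.

\begin{thm}[\citealp{Grove}; \citealp{GR}; \citealp{JP}]\label{thm:known}
Near a non-critical point of $N\setminus\Sigma$, the function $f$ has the first of these two forms. If $C^2$ functions $\alpha_1,\dots,\alpha_m$ agree at $q$, and their gradients $v_i$ and Hessians satisfy \textup{(D2)} and \textup{(D3)}, then $\min_i\alpha_i$ has the second form at $q$, with the index given in Definition~\ref{def:nd}.
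\end{thm}

Hence for a Morse embedding $f$ is a topological Morse function on $N\setminus\Sigma$. If $\Sigma$ bounds, then $d$ is a topological Morse function on all of $N$, and an index $j$ inside $\Omega$ becomes $n-j$.

\section{Morse Theory for Generic Shapes}\label{sec:generic}

We first show that non-degeneracy is an open condition. Density is then obtained by counting dimensions in jet spaces, as in \citet{Yomdin81} and \citet{ACD}. The new difficulty is that two segments can have the same foot.

\subsection{Non-Degeneracy is Stable}

The next proposition extends the Euclidean stability theorem of \citet{ACD}. Related convergence arguments for cut loci appear in \citet{Bhowmick}.

\begin{prop}\label{prop:open}
Let $\io\in\Emb^2(M,N)$ be Morse up to $R$. Then $\Crit_R(\io)$ is finite. Suppose that $\io_j\to\io$ in $C^2$, and that $g_j\to g$ in $C^2$, where the $g_j$ are smooth metrics equal to $g$ outside a fixed compact set. Then $\io_j$ is Morse up to $R$ in the metric $g_j$, for all large $j$.
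\end{prop}
\begin{proof}
Identify the normal bundle of $(\io_j,g_j)$ with that of $(\io,g)$ by isometric isomorphisms that converge to the identity in $C^1$. The geodesic sprays converge in $C^1$. Hence the normal exponential maps, and their radial derivatives $\partial_rE_j$, converge in $C^1$ on compact sets. For some $r_0>0$ and all large $j$, the normal exponential map is therefore an embedding on the disc bundle of radius $r_0$, and no critical value is smaller than $r_0$. Limits of segments are segments. It follows that $\Crit_R(\io)$ is compact, and that any sequence $q_j\in\Crit_R(\io_j)$ has a subsequence converging to a point of $\Crit_R(\io)$. So it suffices to work near one point $q\in\Crit_R(\io)$.

By the inverse function theorem, $E_j$ has a local inverse near each of the $m$ segments to $q$, defined on a neighbourhood $V$ of $q$ that does not depend on $j$. The corresponding branches $\alpha_{i,j}$ converge to $\alpha_i$ in $C^2(V)$. If $V$ is small and $j$ is large, every segment of $\io_j$ ending in $V$ comes from one of these inverses, again because limits of segments are segments. Such segments are thus non-focal, and the distance function equals $\min_i\alpha_{i,j}$ on $V$.

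Let $q'\in V$ be critical for $\io_j$. Then $\sum\lambda_i'\,d\alpha_{i,j}(q')=0$ for some convex weights $\lambda'$, supported on the branches that attain the minimum. By (D2), $\lambda'$ is close to $\lambda$. Hence all the weights are positive, and $(q',\lambda')$ is a zero of
\[
\Phi_j(q',\lambda')=\Big(\sum_i\lambda'_i\,d\alpha_{i,j}(q'),\ (\alpha_{2,j}-\alpha_{1,j})(q'),\ \dots,\ (\alpha_{m,j}-\alpha_{1,j})(q')\Big).
\]
Conditions (D2) and (D3) hold at $q'$ by continuity. This proves the second assertion.

For the first, let $\Phi$ be the same map for $(\io,g)$, and let $(w,\dot\lambda)$ lie in the kernel of $d\Phi(q,\lambda)$, where $\sum\dot\lambda_i=0$. The numbers $\langle v_i,w\rangle$ are all equal, and their $\lambda$-average is zero, so $w\in T$. Restricting the equation $H(w,\cdot)+\sum\dot\lambda_i\langle v_i,\cdot\rangle=0$ to $T$ gives $w=0$, by (D3). Then $\dot\lambda=0$, by (D2). Thus $q$ is isolated in the compact set $\Crit_R(\io)$.
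\end{proof}

\subsection{Perturbations and Dimension Counts}\label{sec:count}

In this subsection and the next, $\io$ is smooth and one of the following holds:
\[
\text{(H)}\quad k=n-1,\qquad\qquad\text{(C)}\quad N\text{ is Hadamard}.
\]

\begin{lem}\label{lem:conj}
The endpoints of a segment are not conjugate along it. If $\Sigma$ bounds or $N$ is Hadamard, the foot of a segment to $q$ is not in the cut locus of $q$.
\end{lem}
\begin{proof}
Case (C) is the Cartan--Hadamard theorem. In case (H), prolong the segment backwards by a small length $\eps$, to a point $p_\eps$ with $f(p_\eps)=\eps$. Any nearby path from $p_\eps$ to $q$ crosses $\Sigma$, and so has length at least $\eps+f(q)$. The prolonged geodesic is thus locally minimizing, and none of its interior points is conjugate to $q$. If $\Sigma$ bounds, every path from $p_\eps$ to $q$ crosses $\Sigma$, so the prolonged geodesic is minimizing.
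\end{proof}

Consider a unit-speed geodesic from $p$ to $q$ with non-conjugate endpoints, initial velocity $\nu$ and final velocity $v$. The length $\Lambda(q',p')$ of the nearby geodesic from $p'$ to $q'$ is a smooth function. At $(q,p)$ we have $\nabla_q\Lambda=v$ and $\nabla_p\Lambda=-\nu$. Suppose that $p=\io(x)$ and that $\nu$ is normal to $\Sigma$. Put $F(q',x')=\Lambda(q',\io(x'))$ and, in a chart of $M$,
\[
A=\partial_x^2F,\qquad B=\partial_x\partial_qF,\qquad Q=\Hess_q\Lambda,
\]
all evaluated at $(q,x)$. We record four facts.
\begin{enumerate}[label=(F\arabic*)]
\item The nearby normal geodesics are the solutions $(q',x')$ of $\partial_xF=0$, and $E$ is the projection to $q'$. So the geodesic is non-focal exactly when $A$ is invertible. In that case implicit differentiation gives $\Hess_q\alpha=Q-B^{\mathsf T}A^{-1}B$.
\item $B$ and $Q$ depend only on the $1$-jet of $\io$ at $x$. The form $A$ equals $-\langle\nu,\partial^2\io(x)\rangle$ plus terms depending only on the $1$-jet. Varying $\partial^2\io(x)$ therefore gives $A$ any symmetric value.
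\item Since $\exp_p$ is a local diffeomorphism along the geodesic's initial vector, $\partial_p\partial_q\Lambda$ pairs $v^\perp$ and $\nu^\perp$ non-degenerately. In case (H), $B$ is thus injective on $v^\perp$. In case (C), $Q$ is positive definite on $v^\perp$, by Hessian comparison.
\item If the geodesic is a segment, $F(q,\cdot)$ has a local minimum at $x$.
\end{enumerate}

We now define the perturbations. Embed $M$ in $\R^{d_1}$ and $N$ in $\R^{d_2}$, and let $\pi$ be the projection of a tubular neighbourhood onto $N$. Let $\cA$ be a small closed cube centred at $0$ in the space of polynomial maps $\R^{d_1}\to\R^{d_2}$ of degree at most $D$, with Lebesgue measure. Put
\begin{equation}\label{eq:probe}
\io_a=\pi\circ(\io+a),\qquad a\in\cA.
\end{equation}
We take $D\ge4(n+2)$. By Hermite interpolation, the $3$-jets of a polynomial map of this degree can be prescribed at any $n+2$ distinct points.

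Let $Z$ be a manifold with smooth maps $x_1,\dots,x_b:Z\to M$, $b\le n+2$, whose values at each point are pairwise distinct. Let $\cJ\to Z$ be the bundle whose fibre at $z$ consists of tuples of $3$-jets of immersions $M\to N$ at $x_1(z),\dots,x_b(z)$. Each $\io_a$ defines a section $\sigma_a$ of $\cJ$.

\begin{lem}\label{lem:count}
\begin{enumerate}[label=(\roman*)]
\item If $\cW\subset\cJ$ is a submanifold of codimension greater than $\dim Z$, then $\sigma_a$ misses $\cW$ for almost every $a$.
\item Let $\cW$ have codimension $\dim Z$ and be defined by conditions on $z$ and the $1$-jets. Let $P$ be a smooth function on $\cW$ that is polynomial in the second derivatives. For almost every $a$, $\sigma_a$ misses the points of $\cW$ at which $P$ vanishes without being the zero polynomial.
\end{enumerate}
\end{lem}
\begin{proof}
The map $(a,z)\mapsto\sigma_a(z)$ is a submersion, by interpolation and because $\pi$ is a submersion. In (i), the preimage of $\cW$ has dimension less than $\dim\cA$, so its projection to $\cA$ is a null set. In (ii), at each point in question some partial derivative of $P$, possibly $P$ itself, vanishes and has non-zero differential. These points are thus covered by countably many hypersurfaces of $\cW$, and (i) applies.
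\end{proof}

\subsection{Critical Points are Generically Non-Degenerate}

\begin{prop}\label{prop:distinct}
For almost every $a$, each critical point of $\io_a$ whose segments have pairwise distinct feet is non-degenerate.
\end{prop}
\begin{proof}
By Carath\'eodory's theorem, $\Gamma(q)$ has a subset $\{v_1,\dots,v_m\}$ satisfying (D2), with $2\le m\le n+1$. For unit vectors, (D2) says that $v_1,\dots,v_{m-1}$ are linearly independent and that $v_m$ lies in the open spherical simplex spanned by $-v_1,\dots,-v_{m-1}$. The tuples $(q,r,v_1,\dots,v_m)$ with this property and with $r>0$ therefore form a manifold of dimension
\[
n+1+(m-1)(n-1)+(m-2)=mn.
\]
Let $p_i$ and $\nu_i$ be the initial point and velocity of the geodesic of length $r$ with final velocity $v_i$. By Lemma~\ref{lem:conj} we may restrict to the open subset where these geodesics have non-conjugate endpoints. Let $Z$ be the product of this subset with the space of $m$ distinct points $x_i\in M$. Let $\cW\subset\cJ$ be defined by the contact conditions
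\begin{equation}\label{eq:contact}
\io(x_i)=p_i,\qquad\langle\nu_i,d\io(x_i)\rangle=0,\qquad i=1,\dots,m.
\end{equation}
Then $\dim Z=m(n+k)=\operatorname{codim}\cW$.

Suppose that there is a further segment to $q$. Its final velocity and its foot add $(n-1)+k$ dimensions to $Z$, whereas \eqref{eq:contact} adds $n+k$ conditions. Lemma~\ref{lem:count}(i) excludes this for almost every $a$. Hence $\Gamma(q)=\{v_1,\dots,v_m\}$, and (D2) holds.

By (F1), conditions (D1) and (D3) follow from the non-vanishing of
\begin{equation}\label{eq:P}
P=\Delta_0\cdot\det\Big(\Delta_0\sum_i\lambda_i\big(Q_i-B_i^{\mathsf T}A_i^{-1}B_i\big)\Big|_T\Big),\qquad \Delta_0=\prod_i\det A_i .
\end{equation}
This is a polynomial in the second derivatives. By (F2) we may evaluate it at $A_1=\dots=A_m=\eps\,\mathrm{Id}$. By (F3), the sum in \eqref{eq:P} is then negative definite on $T$ for small $\eps>0$ in case (H), and positive definite on $T$ for large $\eps$ in case (C). So $P$ is never the zero polynomial, and Lemma~\ref{lem:count}(ii) concludes the proof.
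\end{proof}

In a Hadamard manifold, or when $\Sigma$ bounds, distinct segments to $q$ always have distinct feet. For other hypersurfaces a shared foot can survive all small perturbations. An example is a nearly horizontal closed curve on the flat square torus, together with the vertical closed geodesic through its highest point. Moving the common foot lengthens one segment and shortens the other, so a different count is required.

\begin{prop}\label{prop:shared}
Assume \textup{(H)}. For almost every $a$ the following holds. If two segments of $\io_a$ to a point $q$ have the same foot, then they are the only segments to $q$, and $q$ is either non-critical or non-degenerate.
\end{prop}
\begin{proof}
The two segments leave their foot $p$ with opposite velocities $\pm\nu$. By Lemma~\ref{lem:conj} they have smooth length functions $\Lambda_\pm$ near $(q,p)$. Countably many such pairs of functions, each defined on an open subset of $N\times N$, account for all cases. Fix one pair, put $\Theta=\Lambda_++\Lambda_-$, and extend $\nu$ by $\nu=-\nabla_p\Lambda_+$. The point $(q,p)$ belongs to
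\[
Y=\{\Lambda_+=\Lambda_-,\ \partial_p\Theta=0\},
\]
a set that does not depend on the embedding.

At a point of $Y$, let $\mathcal K$ be the kernel of $\Hess_p\Theta$ on $\nu^\perp$, and let $j=\dim\mathcal K$. Since $|\nabla_p\Lambda_\pm|=1$, both forms $\Hess_p\Lambda_\pm$ have $\nu$ in their kernel. Also $\nabla_p(\Lambda_+-\Lambda_-)=-2\nu$. The $p$-differential of the equations of $Y$ therefore has kernel $\mathcal K$ and rank $n-j$. Near this point, $Y$ is thus contained in a submanifold $Z_0$ of dimension $n+j$. Countably many such $Z_0$ cover the points of $Y$ with a given value of $j$.

Put $Z=Z_0\times M$, and define $\cW$ by $\io(x)=p$ and $\langle\nu,d\io(x)\rangle=0$. Then
\[
\dim Z=2n-1+j,\qquad\operatorname{codim}\cW=2n-1.
\]
Let $F_\pm$ and $A_\pm$ be as in Section~\ref{sec:count}. At points of $\cW$ over $Y$, the equation $\partial_p\Theta=0$ gives
\begin{equation}\label{eq:sum}
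A_++A_-=\Hess_p\Theta(d\io\,\cdot,d\io\,\cdot).
\end{equation}
When both geodesics are segments, (F4) gives $A_\pm\ge0$.

\textbf{The case $j\ge1$.} After shrinking $Z_0$, choose smooth vectors $u_1,\dots,u_j\in\nu^\perp$ that form a basis of the sum of the eigenspaces of $\Hess_p\Theta|_{\nu^\perp}$ for the $j$ eigenvalues nearest to zero. They span $\mathcal K$ at the points of $Y$ under consideration. On $\cW$ the map $d\io(x)$ is an isomorphism onto $\nu^\perp$, and we put $w_i=d\io(x)^{-1}u_i$. By \eqref{eq:sum} and $A_\pm\ge0$,
\[
A_+(w_i,w_i)=0,\qquad i=1,\dots,j.
\]
In the chart of $M$, the function $\tau\mapsto F_+(q,x+\tau w_1)$ thus has a local minimum at $0$ with vanishing second derivative. Hence also
\[
\partial_x^3F_+(w_1,w_1,w_1)=0.
\]
These $j+1$ equations are independent on $\cW$. Indeed, the first $j$ can be solved for the quantities $\langle\nu,\partial^2\io(w_i,w_i)\rangle$, and the last for $\langle\nu,\partial^3\io(w_1,w_1,w_1)\rangle$. They define a submanifold of $\cJ$ of codimension $2n+j>\dim Z$. By Lemma~\ref{lem:count}(i), this case does not occur for almost every $a$.

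\textbf{The case $j=0$.} Now $\dim Z=\operatorname{codim}\cW$. A hypersurface has only two unit normals at $p$, so a third segment would have a different foot. It is excluded by the count in Proposition~\ref{prop:distinct}.

If $q$ is critical, then $v_-=-v_+$, and (D2) holds with weights $\frac12$. Define $P$ on $\cW$ by \eqref{eq:P}, with these weights and with $T=v_+^\perp$. Consider a $1$-jet at which both geodesics are segments. The right-hand side $A_0$ of \eqref{eq:sum} is non-negative and has trivial kernel, so it is positive definite. As the second derivatives vary, $A_+$ is arbitrary and $A_-=A_0-A_+$. Take $A_+=\eps\,\mathrm{Id}$. For small $\eps>0$ both $A_\pm$ are invertible, and
\[
Q_++Q_--\eps^{-1}B_+^{\mathsf T}B_+-B_-^{\mathsf T}(A_0-\eps\,\mathrm{Id})^{-1}B_-
\]
is negative definite on $v_+^\perp$, by (F3). So $P$ is not the zero polynomial at this $1$-jet. Lemma~\ref{lem:count}(ii) gives (D1) and (D3).
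\end{proof}

We can now assemble the main theorem.

\begin{thm}[Generic hypersurfaces are Morse]\label{thm:main}
Suppose that $\dim M=n-1$ or that $N$ is Hadamard, and let $2\le s\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item For each $R$, the embeddings that are Morse up to $R$ form a $C^2$-open and $C^s$-dense subset of $\Emb^s(M,N)$. The Morse embeddings are residual.
\item For a Morse embedding, $f$ is a topological Morse function on $N\setminus\Sigma$, with finitely many critical points in each bounded set. If $\Sigma$ bounds, the same holds for the signed distance on $N$.
\item If $N$ is compact or Hadamard, the Morse embeddings are $C^2$-open and $C^s$-dense, and each has finitely many critical points.
\end{enumerate}
\end{thm}
\begin{proof}
Smooth embeddings are dense in $\Emb^s(M,N)$. If $\io$ is smooth, then $\io_a$ is Morse for almost every $a$, by Propositions~\ref{prop:distinct} and~\ref{prop:shared}. This gives density. Openness and finiteness up to level $R$ are Proposition~\ref{prop:open}, and the normal forms come from Theorem~\ref{thm:known}. Part (iii) follows from Lemma~\ref{lem:bounded}.
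\end{proof}

The case $N=\R^n$ is due to \citet{ACD}.

\subsection{Higher Codimension}

The hypothesis of Theorem~\ref{thm:main} cannot be dropped in any codimension.

\begin{thm}[Failure in codimension at least two]\label{thm:counter}
Let $M$ be a closed connected Riemannian manifold, possibly a point, and let $c\ge2$. Give $\RP^c$ the metric of curvature one, and let $N=M\times\RP^c$. For every embedding that is $C^2$-close to $x\mapsto(x,[1:0])$, the function $f$ has uncountably many global maxima. In particular, it is not a topological Morse function on $N\setminus\Sigma$.
\end{thm}
\begin{proof}
The image of such an embedding is the graph of $\phi=[1:\psi]$, where $\psi:M\to\R^c$ satisfies $\|\Hess\psi\|\le4/\pi^2$. The diameter of $\RP^c$ is $\pi/2$, so $f(x,b)\le\dist(\phi(x),b)\le\pi/2$ everywhere.

For a unit vector $w\in\R^c$, let $\langle w,\psi\rangle$ attain its maximum $h$ at $x_w$, and put $b_w=[-h:w]$. Given $x\in M$, write $\rho=\dist(x,x_w)$ and $\dist(\phi(x),b_w)=\pi/2-u$. Taylor's formula at $x_w$ gives
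\[
\frac2\pi u\le\sin u\le|\langle w,\psi(x)\rangle-h|\le\frac2{\pi^2}\rho^2 .
\]
Thus $\pi u\le\rho^2$, and $\rho^2+(\pi/2-u)^2\ge\pi^2/4$. This shows that $f(x_w,b_w)=\pi/2$. The point $b_w$ determines $w$ up to sign, so there are uncountably many maxima. For a topological Morse function, the compact set of maxima would be discrete.
\end{proof}

This obstruction disappears when the metric is allowed to move. We prescribe a distance sphere by changing the metric inside it, an idea that goes back to \citet{Weinstein}.

\begin{thm}[Generic metrics are Morse]\label{thm:metric}
Let $\Sigma\subset N$ be a smooth compact submanifold of any positive codimension, and let $U$ be a bounded open neighbourhood of $\Sigma$. Consider the smooth functions $\varphi$ supported in $\overline U$. For each $R$, those for which $\Sigma$ is Morse up to $R$ in the metric $e^{2\varphi}g$ form a $C^2$-open and $C^\infty$-dense subset.

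If $N$ is compact, the metrics for which $\Sigma$ is Morse are $C^2$-open and $C^\infty$-dense, both among all smooth metrics and in each conformal class.
\end{thm}
\begin{proof}
Openness is Proposition~\ref{prop:open}. Since $g$ is arbitrary, it remains to find arbitrarily small $\varphi$ for which $\Sigma$ is Morse. Choose $\eps$ such that $\{f\le4\eps\}$ is a tubular neighbourhood of $\Sigma$ contained in $U$. By Theorem~\ref{thm:main}, the hypersurface $\{f=2\eps\}$ is a $C^\infty$-limit of Morse hypersurfaces $\Sigma'=\partial\Omega'$, with signed distances $d'$. The normal exponential map of $\{f=2\eps\}$ is an embedding up to distance $3\eps/2$, and the same is then true for $\Sigma'$. Consequently $2\eps+d'$ converges to $f$ in $C^\infty$ on the shell $\{\eps\le f\le3\eps\}$.

Let $\chi$ be a smooth cut-off function, equal to $0$ on $\{f\le5\eps/4\}$ and to $1$ on $\{f\ge3\eps/2\}$. Put
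\[
u=(1-\chi)f+\chi\,(2\eps+d').
\]
Define $\varphi$ by $e^{2\varphi}=|\nabla u|^2$ on the shell and by $\varphi=0$ elsewhere. This function is smooth, is supported in $\{5\eps/4\le f\le3\eps/2\}\subset\Omega'$, and tends to $0$ in $C^\infty$.

In the metric $g'=e^{2\varphi}g$, the function $u$ is $1$-Lipschitz, and it is smooth with unit gradient on $\overline{\Omega'}\setminus\Sigma$. From any point there is a path to $\Sigma$ along which $u$ decreases at unit speed: follow a segment back to $\Sigma'$ if the point is outside $\Omega'$, and then follow the gradient flow. Hence $u$ is the $g'$-distance to $\Sigma$, and it has no critical point in $\overline{\Omega'}$.

The gradient flow also shows that the $g'$-normal exponential map at time $2\eps$ is a diffeomorphism from the unit normal bundle of $\Sigma$ onto $\Sigma'$. At a point outside $\overline{\Omega'}$, the segments from $\Sigma$ are therefore the prolongations of the segments from $\Sigma'$. They are focal or non-focal together, and their branches differ by $2\eps$. So $\Sigma$ is Morse for $g'$.
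\end{proof}

\section{Critical Points in Generic Families}\label{sec:families}

Fix $\ell\ge0$ and $R>0$. A \emph{family} is a smooth map $[0,1]^\ell\times M\to N$, $(t,x)\mapsto\io_t(x)$, such that every $\io_t$ is an embedding. We give the space of families the $C^\infty$ topology. In this section we assume one of the following:
\[
\text{(B)}\quad\text{every }\io_t(M)\text{ bounds},\qquad\qquad\text{(C)}\quad N\text{ is Hadamard}.
\]
For $\tau=(t,a)$, let $\io_\tau=\pi\circ(\io_t+a)$ as in \eqref{eq:probe}, where now
\[
m=n+1,\qquad K=n+\ell+2,\qquad D\ge2Km .
\]
Note that $2Km\ge4(n+2)$, so the results of Section~\ref{sec:generic} apply to each $\io_t$.

For smooth functions, non-isolated critical points have infinite codimension \citep{Tougeron}. Here the critical points are described by feet and weights, and this description becomes singular when feet collide or weights vanish. We avoid the singularities by perturbing only the critical \emph{values}. Many critical points force a path of almost critical points with almost constant value, and we show that such a path is very unlikely. The estimates use the method of near-critical values of \citet{Yomdin83}. The use of a finite-dimensional space of perturbations follows \citet{HSY}.

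\subsection{Almost Critical Configurations}

By Carath\'eodory's theorem, each $q\in\Crit_R(\io_\tau)$ has $m$ segments, repetitions allowed, whose final velocities have $0$ in their convex hull. Let $\io_\tau(x_i)$ be their feet, and put $y=(q,x_1,\dots,x_m)$. As in the proof of Proposition~\ref{prop:open}, the critical values have a uniform lower bound $r_0>0$. So $(\tau,y)$ belongs to the compact set where $r_0\le f(q)\le R$ and each $\io_\tau(x_i)$ is a nearest point to $q$.

We cover this compact set by the relative interiors of finitely many \emph{boxes}. A box is the product of a closed cube of parameters $\tau$ with a set $\cY=\mathcal Q\times\cX_1\times\dots\times\cX_m$, whose factors are closed cubes in charts of $N$ and $M$. We require that:
\begin{itemize}
\item any two of the $\cX_i$ are equal or disjoint;
\item $\io_\tau(x)$ is neither $q$ nor a cut point of $q$, for $q\in\mathcal Q$ and $x\in\cX_i$;
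\item in case (B), the minimizing geodesic from $\io_\tau(x)$ to $q$ is not tangent to $\io_\tau(M)$ at its initial point.
\end{itemize}
Small boxes have these properties, by Lemma~\ref{lem:conj}.

Fix a box. Positive constants $c$ and $C$ may depend on the box and the family, but not on $\tau$. The functions $F_i=\dist(q,\io_\tau(x_i))$ are smooth on the box. A \emph{configuration} is a pair $z=(y,\lambda)$, where $y\in\cY$ and $\lambda$ lies in the simplex $\Delta$ of convex weights. Put $L(z)=\sum\lambda_iF_i$, and define
\[
X_\delta(\tau,r)=\big\{z:\ |F_i-r|\le\delta\ \text{ and }\ |\partial_{x_i}F_i|\le\delta\ \text{ for all }i,\quad|\partial_qL|\le\delta\big\}.
\]
Let $Y(\tau)\subset\cY$ be the projection of $\bigcup_rX_0(\tau,r)$. The number of points of $\Crit_R(\io_\tau)$ is at most the sum of $\#Y(\tau)$ over the boxes.

The \emph{feet} of $z$ are the $x_i$ with $\lambda_i>0$. A foot is \emph{$\eta$-heavy} if $\lambda_i\ge\eta$. Distances between feet are measured in $\R^{d_1}$. The first lemma says that the feet determine the centre.

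\begin{lem}\label{lem:rigid}
Let $\delta\le\eta$ be small, and let $z,z'\in X_\delta(\tau,r)$. If every $\eta$-heavy foot of $z$ is within $2\eta$ of a foot of $z'$, then $|q-q'|\le C\eta^{1/2}$.
\end{lem}
\begin{proof}
In case (B), the initial velocity of the geodesic from $\io_\tau(x_i)$ to $q$ has tangential part $O(\delta)$. By the third property of a box, this velocity always points to the same side of the hypersurface. Let $\nu$ be the unit normal on that side. Then $q$ is within $C\delta$ of $\exp(r\nu(x_i))$, and the same holds for $z'$. The configuration $z$ has an $\eta$-heavy foot, and the nearby foot of $z'$ lies in the same cube $\cX_i$. Hence $|q-q'|\le C\eta$.

In case (C), the function $\Psi=\frac12\sum\lambda_i\dist(\cdot,\io_\tau(x_i))^2$ satisfies $\Hess\Psi\ge g$. We have $\Psi(q)=r^2/2+O(\delta)$ and $\nabla\Psi(q)=O(\delta)$. The hypothesis gives $\Psi(q')\le r^2/2+O(\eta)$, since the feet that are not heavy have total weight at most $m\eta$. Convexity now yields $\dist(q,q')^2\le C\eta$.
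\end{proof}

The second lemma says that configurations with new feet have values that can be moved independently. Put $\kappa=K(2Km+1)$.

\begin{lem}\label{lem:indep}
Let $\eta$ be small. Let $z^1,\dots,z^K$ be configurations such that each $z^j$ has an $\eta$-heavy foot $x_*^j$ at distance at least $\eta$ from all feet of $z^1,\dots,z^{j-1}$. Then for every unit vector $\xi\in\R^K$,
\[
\Big|\sum_j\xi_j\,\partial_aL(z^j)\Big|\ge c\,\eta^\kappa .
\]
\end{lem}
\begin{proof}
The derivative of $\dist(q,\io_\tau(x))$ with respect to $a$, in the direction of a polynomial map $h$, has the form $\langle\omega(\tau,q,x),h(x)\rangle$. The vector $\omega\in\R^{d_2}$ is continuous on the box. It is nowhere zero, because $\pi$ is a submersion.

Let $\phi_j(x)=\prod|x-x'|^2$, where $x'$ runs over the feet of $z^1,\dots,z^j$ at distance at least $\eta$ from $x_*^j$. Put $h_j=\phi_j\,\omega(\tau,q^j,x_*^j)$. This polynomial map has degree at most $2Km$ and bounded norm. For $i<j$ it vanishes at all feet of $z^i$, so $\partial_aL(z^i)h_j=0$. A foot of $z^j$ at which $\phi_j\ne0$ is within $\eta$ of $x_*^j$, so its contribution to $\partial_aL(z^j)h_j$ is non-negative by uniform continuity of $\omega$. The contribution of $x_*^j$ itself is at least $c\,\eta^{2Km+1}$.

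The matrix $(\partial_aL(z^i)h_j)_{i,j}$ is thus triangular, with bounded entries and with determinant at least $c\,\eta^\kappa$. Its smallest singular value is therefore at least $c\,\eta^\kappa$, for a smaller $c$.
\end{proof}

\subsection{Long Almost Critical Paths are Rare}

Put $\beta=1/(12\kappa)$ and $\theta=\beta/(4\kappa)$. We call $\tau$ \emph{$\delta$-bad} if, for some $r$, the set $X_\delta(\tau,r)$ contains a compact connected set whose projection to $\cY$ has diameter at least $\delta^\theta$. This is a closed condition, because Hausdorff limits of compact connected sets are connected.

\begin{prop}\label{prop:rare}
The set of $a$ for which some $(t,a)$ is $\delta$-bad has measure $O(\delta^\theta)$ as $\delta\to0$.
\end{prop}
\begin{proof}
Let $X\subset X_\delta(\tau,r)$ be a connected set as in the definition. We distinguish two cases. In each we apply Lemma~\ref{lem:sard} of the Appendix to a fixed smooth function $G(a,w)$.

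\textbf{The centre moves.} Suppose that the projection of $X$ to $\mathcal Q$ has diameter at least $\delta^\beta$. Put $\eta=\delta^{3\beta}$. We choose $z^1,\dots,z^K\in X$ successively so as to satisfy the hypothesis of Lemma~\ref{lem:indep}. The first choice is always possible.

Suppose that a later choice is impossible, and let $\mathcal S$ be the set of feet of the configurations already chosen. Then every $\eta$-heavy foot of every $z\in X$ is within $\eta$ of $\mathcal S$. Assign to $z$ the set of points of $\mathcal S$ that are within $\eta$ of one of its $\eta$-heavy feet. Two configurations that are assigned the same set satisfy the hypothesis of Lemma~\ref{lem:rigid}. The projection of $X$ to $\mathcal Q$ is thus covered by $2^{Km}$ sets of diameter $O(\delta^{3\beta/2})$. Since it is connected, its diameter is $O(\delta^{3\beta/2})$, which is a contradiction for small $\delta$.

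Now set
\[
G(a,w)=\sum_j\xi_j\big(L(z^j)-r\big),\qquad w=(t,r,z^1,\dots,z^K,\xi).
\]
Here we use $\lambda_2,\dots,\lambda_m$ as coordinates for the weights. The function $L$ is affine in them, so $w$ may range over a fixed product of closed intervals. Since $K>\ell+1$, there is a unit vector $\xi$ with $\sum\xi_j=0$ and $\sum\xi_j\partial_tL(z^j)=0$. At the resulting point $w$, the derivatives of $G$ in $r$ and $t$ vanish. By the definition of $X_\delta$, both $G$ and its other $w$-derivatives are $O(\delta)$. Lemma~\ref{lem:indep} gives $|\partial_aG|\ge c\,\eta^\kappa=c\,\delta^{1/4}$. By Lemma~\ref{lem:sard}, applied with $C\delta$ in place of $\delta$, these $a$ lie in a set of measure $O(\delta^{1/3})$.

\textbf{The centre is almost fixed.} Suppose that the projection of $X$ to $\mathcal Q$ has diameter less than $\delta^\beta$. Since $\theta<\beta$, its projection to some $\cX_i$ has diameter at least $c\,\delta^\theta$. This projection is connected, so it contains points $x^1,\dots,x^K$ whose mutual distances are at least $\eta=c'\delta^\theta$. Fix the centre $q$ of one configuration in $X$. Then $F_i(q,x^j)-r$ and $\partial_xF_i(q,x^j)$ are $O(\delta^\beta)$ for all $j$. Set
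\[
G(a,w)=\sum_j\xi_j\big(F_i(q,x^j)-r\big),\qquad w=(t,r,q,x^1,\dots,x^K,\xi).
\]
Since $K>\ell+1+n$, there is a unit vector $\xi$ for which the derivatives in $t$, $r$ and $q$ vanish. Then $G$ and $\partial_wG$ are $O(\delta^\beta)$. Apply Lemma~\ref{lem:indep} to configurations with centre $q$ whose only foot is $x^j$. It gives $|\partial_aG|\ge c\,\delta^{\theta\kappa}=c\,\delta^{\beta/4}$. By Lemma~\ref{lem:sard}, applied with $C\delta^\beta$ in place of $\delta$, these $a$ lie in a set of measure $O(\delta^{\beta/3})$.

Both bounds are $O(\delta^\theta)$.
\end{proof}

Together with Lemma~\ref{lem:path} of the Appendix, which produces almost critical paths, this gives the main result of the section.

\begin{thm}[Generic families have finitely many critical points]\label{thm:families}
Assume \textup{(B)} or \textup{(C)}, and let $\ell\ge0$ and $R>0$.
\begin{enumerate}[label=(\roman*)]
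\item Let $D\ge2(n+1)(n+\ell+2)$. For every family and every $\mu>0$, the set
\[
\Big\{a\in\cA:\ \sup_{t\in[0,1]^\ell}\#\Crit_R(\io_{t,a})>S\Big\}
\]
has outer measure $O(S^{-\mu})$ as $S\to\infty$. In particular, the supremum is finite for almost every $a$.
\item There is a residual set of families in which $\Crit_R(\io_t)$ is finite for every $t\in[0,1]^\ell$.
\end{enumerate}
If $N$ is compact or Hadamard, both statements hold with $\Crit$ in place of $\Crit_R$.
\end{thm}
\begin{proof}
(i) Fix an integer $e\ge2/\theta$, and let $S_0$ and $C_0$ be given by Lemma~\ref{lem:path}. Suppose that $\#\Crit_R(\io_\tau)>S$, with $S$ large. By the pigeonhole principle, in some box $Y(\tau)$ contains more than $S_0$ points in a set of diameter at most $\rho_1=CS^{-1/\dim\cY}$. Lemma~\ref{lem:path}(i) gives $\rho\le\rho_1$ and a path in some $X_{C_0\rho^e}(\tau,r)$ whose projection has diameter at least $\rho/2$.

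Let $\delta$ be the smallest power of $2$ with $\delta\ge C_0\rho^e$. Then $\delta^\theta\le C\rho^2\le\rho/2$, so $\tau$ is $\delta$-bad. We sum the bound of Proposition~\ref{prop:rare} over the boxes and over the powers $\delta$ of $2$ with $\delta\le2C_0\rho_1^e$. The total is
\[
O(\rho_1^{e\theta})=O(S^{-e\theta/\dim\cY}).
\]
Since $e$ is arbitrary, (i) follows.

(ii) Fix a family and construct its boxes with $a=0$. The conditions that define a box are open, and limits of nearest points are nearest points. So the same boxes serve for all families in a neighbourhood $\cU$. Let $\cU_j\subset\cU$ consist of the families for which some $t$ is $2^{-j}$-bad in some box. This set is closed in $\cU$.

For each $j_0$, the open set $\bigcup_{j\ge j_0}(\cU\setminus\cU_j)$ is dense in $\cU$. To see this, apply Proposition~\ref{prop:rare} to any family in $\cU$ and to an arbitrarily small cube $\cA$. Hence the families that lie outside $\cU_j$ for infinitely many $j$ are residual in $\cU$.

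If some $\Crit_R(\io_t)$ is infinite, then $Y(t,0)$ is infinite in some box. Lemma~\ref{lem:path}(ii), with $e\ge2/\theta$ and $C_0\rho^e=2^{-j}$, shows that the family lies in $\cU_j$ for all large $j$. The desired property is therefore residual in $\cU$. Countably many such neighbourhoods cover the space of families, which proves (ii).

The last assertion follows from Lemma~\ref{lem:bounded}. For (ii), intersect over all integers $R$.
\end{proof}

\section{Consequences for Persistent Homology}\label{sec:PH}

We take homology with coefficients in a field. By the number of \emph{bars} of a function we mean the number of off-diagonal points in its sublevel set persistence diagrams, counted with multiplicity and in all degrees.

The isotopy and handle attachment lemmas hold for proper topological Morse functions. The proofs given by \citet{SYM} use only charts and properness, so they apply on $N$. Passing a critical point of index $j$ attaches a $j$-cell, which either starts a bar in degree $j$ or ends one in degree $j-1$. Small sublevel sets of $f$ retract onto $\Sigma$. For a Morse embedding, $d$ thus has at most $\#\Crit$ bars, and $f$ has at most $\#\Crit+\dim H_*(M)$ bars.

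By Theorem~\ref{thm:main}, SDPH therefore has a finite barcode with this geometric interpretation for an open dense set of domains in any compact or Hadamard manifold. The bound on the number of bars extends to the degenerate members of a family.

\begin{cor}\label{cor:bars}
In the setting of Theorem~\ref{thm:families}(i), let $N$ be compact or Hadamard. For every $\mu>0$, the following holds for all $a$ outside a set of measure $O(S^{-\mu})$. For every $t\in[0,1]^\ell$, the distance function of $\io_{t,a}$, and its signed version in case \textup{(B)}, have at most $S+\dim H_*(M)$ bars.
\end{cor}
\begin{proof}
Let $\cA_S$ be a measurable set whose complement has measure $O(S^{-\mu})$, and on which $\sup_t\#\Crit\le S$. After removing a null set, every neighbourhood of every $a\in\cA_S$ meets $\cA_S$ in positive measure. Given such an $a$ and any $t$, Propositions~\ref{prop:distinct} and~\ref{prop:shared} provide $a_j\to a$ in $\cA_S$ such that $\io_{t,a_j}$ is Morse. The distance functions of these embeddings have at most $S+\dim H_*(M)$ bars, and they converge uniformly to that of $\io_{t,a}$.

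Proper continuous functions on $N$ that are bounded below have well-defined persistence diagrams, and the bottleneck distance between two such diagrams is at most the uniform distance between the functions \citep{CSGO}. The number of bars is therefore lower semicontinuous, and the bound passes to the limit.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:main}--\ref{thm:metric} determine when genericity holds without assumptions on the ambient manifold. Moving the shape suffices for every metric exactly in codimension one, and moving the metric suffices in every codimension. Theorem~\ref{thm:families} shows that finiteness, unlike non-degeneracy, survives in families with any number of parameters.

Some questions about families remain. We have shown that a uniform bound holds for almost every perturbation, and that finiteness is residual. We have not shown that a uniform bound holds on an open dense set of families. Our proof also does not cover families of hypersurfaces that do not bound, outside Hadamard manifolds, because the contributions of a shared foot to $\partial_aL$ can cancel.

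\appendix
\section{Technical Lemmas for the Theorem on Families}

We use two standard facts about a semi-algebraic set $V$ contained in a fixed bounded subset of Euclidean space. In both, ``bounded'' means bounded in terms of that subset, the dimension, and the number and degrees of the polynomials involved, but independently of their coefficients.
\begin{enumerate}[label=(S\arabic*)]
\item $V$ has a bounded number of connected components. Any two points of one component are joined in $V$ by a piecewise $C^1$ path of bounded length \citep[Chapter~4]{YC}.
\item Let $P$ be a polynomial. The projection of $V$ to the first coordinate is a union of a bounded number of points and open intervals. Over each interval there is a $C^1$ section $\sigma\mapsto(\sigma,w(\sigma))\in V$ along which $P$ and all coordinates are monotone. This follows from definable choice and the monotonicity theorem, with the coefficients treated as parameters \citep{vdD}.
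\end{enumerate}

The first lemma is a parametric form of the quantitative Sard theorem, and the proof follows the method of \citet{Yomdin83}.

\begin{lem}\label{lem:sard}
Let $G(a,w)$ be a smooth real function on a product of closed intervals. The set of $a$ for which there is $w$ with
\[
|G|\le\delta,\qquad|\partial_wG|\le\delta,\qquad|\partial_aG|\ge\delta^{1/3}
\]
has measure $O(\delta^{1/3})$ as $\delta\to0$.
\end{lem}
\begin{proof}
Let $b$ be the total number of variables. Divide the domain into $O(\delta^{-1/3})$ rectangular cells of diameter $O(\delta^{1/(3b)})$. On each cell, $G$ differs by $o(\delta)$ in $C^1$ from a Taylor polynomial $P$ of degree $3b+1$. A solution of the three inequalities therefore satisfies
\[
|P|\le2\delta,\qquad|\partial_wP|\le2\delta,\qquad|\partial_\sigma P|\ge c\,\delta^{1/3}
\]
for some coordinate $\sigma$ of $a$. Fix the other coordinates of $a$, and apply (S2) to the set of $(\sigma,w)$ in the cell that satisfy these new inequalities. On each of the resulting intervals $I$, monotonicity gives
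\[
c\,\delta^{1/3}|I|\le\int_I\Big|\frac{d}{d\sigma}P(\sigma,w(\sigma))\Big|\,d\sigma+\int_I|\partial_wP|\,|w'|\,d\sigma\le C\delta .
\]
By Fubini's theorem, each cell contributes a set of $a$ of measure $O(\delta^{2/3})$. Summing over the cells proves the lemma.
\end{proof}

For the second lemma we fix a box and use the notation of Section~\ref{sec:families}.

\begin{lem}\label{lem:path}
For each integer $e\ge1$ there are constants $S_0$ and $C_0$, independent of $\tau$, with the following properties. Call $\rho>0$ \emph{admissible} if some $X_{C_0\rho^e}(\tau,r)$ contains a path whose projection to $\cY$ has diameter at least $\rho/2$.
\begin{enumerate}[label=(\roman*)]
\item If $Y(\tau)$ has more than $S_0$ points in a set of diameter at most $\rho_1$, then some $\rho\le\rho_1$ is admissible.
\item If $Y(\tau)$ is infinite, then every sufficiently small $\rho$ is admissible.
\end{enumerate}
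\end{lem}
\begin{proof}
Given $y_0\in\cY$ and $\rho_1>0$, let $P_i$ be the Taylor polynomial of $F_i$ of degree $e$ at $y_0$, and put $\widehat L=\sum\lambda_iP_i$. Both $F_i-P_i$ and its first derivatives are $O(|y-y_0|^e)$. Let $V\subset\cY\times\Delta$ be the compact semi-algebraic set defined by
\[
|y-y_0|\le\rho_1,\qquad\max_i\big\{|P_i-P_1|,\ |\partial_{x_i}P_i|,\ |\partial_q\widehat L|\big\}\le C_1|y-y_0|^e .
\]
For a suitable uniform constant $C_1$, the set $V$ contains every point of $\bigcup_rX_0(\tau,r)$ with $|y-y_0|\le\rho_1$. By (S1) it has at most $b$ components, where $b$ does not depend on $\tau$, $y_0$ or $\rho_1$.

Consider a path in $V$ whose length is bounded as in (S1), and let $\rho$ be the maximum of $|y-y_0|$ along it. All partial derivatives of $\widehat L$ on $\cY\times\Delta$ are $O(\rho^e)$ along the path. Hence $\widehat L$ stays within $O(\rho^e)$ of its initial value $r$, and so do all the $P_i$ and all the $F_i$. The path therefore lies in $X_{C_0\rho^e}(\tau,r)$, for a uniform constant $C_0$. If $\rho>0$ and the path also has a point with $|y-y_0|\le\rho/2$, then $\rho$ is admissible.

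(i) We claim that any set of more than $S_0$ points of $\cY$, for suitable $S_0$, contains distinct points $y_0,y_1,\dots,y_{b+1}$ with
\[
|y_{j+1}-y_0|\le\tfrac12|y_j-y_0|,\qquad j=1,\dots,b .
\]
Indeed, a finite set of diameter $\rho'>0$ has a subset of diameter at most $\rho'/8$ that contains a fixed proportion of its points. Some point $y_1$ of the set is at distance at least $3\rho'/8$ from this subset. Repeat the construction inside the subset, $b+1$ times in all, and take $y_0$ in the last subset. This proves the claim.

Apply the claim to the given points of $Y(\tau)$, and form $V$ at $y_0$. Two of the points $y_1,\dots,y_{b+1}$, say $y_j$ and $y_{j'}$ with $j<j'$, have configurations in the same component of $V$. Join them by a path of bounded length. Along it, $\rho_1\ge\rho\ge|y_j-y_0|\ge2|y_{j'}-y_0|$, so $\rho$ is admissible.

(ii) Let $y_0$ be an accumulation point of $Y(\tau)$, and form $V$ with $\rho_1=1$. Some component of $V$ contains configurations with $y\ne y_0$ and $y\to y_0$. This component is compact, so it also contains a configuration over $y_0$. Join the latter to one of the former by a path of bounded length. For any small $\rho$, stop the path when $|y-y_0|$ first equals $\rho$. The stopped path shows that $\rho$ is admissible.
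\end{proof}

\end{document}
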